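\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Robust chaos in a one-dimensional compressible flow with any number of free particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the open-boundary flow of Gerig and H\"ubler, in which a harmonic chain is fed into a chamber at constant speed and each particle is shaken sinusoidally once it leaves. Chaos in this flow was known from simulations with at most one particle in the chamber. We prove that for every $N\ge0$ there is an open set of parameters for which the chamber holds $N$ or $N+1$ particles and the resident times are chaotic for almost every initial state in an open trapping region. This chaos is not interrupted by periodic windows. For $N\ge1$, where we start the outlet oscillation on its backward stroke, the Lyapunov exponent is at least $\frac12\ln1.3$ per particle, however large $N$ is.
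\end{abstract}

\maketitle

%\section{Introduction}
Traffic \cite{Helbing01} and granular media \cite{Jaeger96} are familiar examples of discrete flows that can turn a steady input into an irregular output. It is hard to tell how much of this irregularity comes from the forces between particles and how much from the boundaries. Gerig and H\"ubler \cite{Gerig07} separated the two with a model in which every force is linear, and particles merely switch between free and prescribed motion at an inlet and an outlet. With at most one free particle, their simulations showed period doubling, a positive Lyapunov exponent and then a period-three window. They suggested that this behavior might bear on flows of many particles.

Windows are expected for a smooth one-humped return map like theirs, since hyperbolic maps are dense among smooth interval maps \cite{Kozlovski07}. Piecewise smooth systems, by contrast, can be chaotic throughout an open set of parameters. This is called robust chaos \cite{Banerjee98}, and invariant expanding cones are a standard way to prove it \cite{Glendinning21}. One source of it is grazing, the tangential contact of a trajectory with a boundary. In impact oscillators grazing leads to Nordmark's square-root map \cite{Nordmark91}, which is chaotic without windows near the bifurcation when its linear branch has slope between $2/3$ and $1$ \cite{Nusse94,Nordmark97}. Related discontinuous maps arise for active impacts \cite{Pring11} and for neurons that fire at a threshold \cite{Coombes12}. We know of no earlier proof of chaos in the flow of Ref.~\cite{Gerig07}, and of no treatment of it with several free particles.

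We prove here that this flow is robustly chaotic, at suitable parameters, for every occupancy of the chamber. The stretching comes from particles that reach the outlet almost at rest. When many particles are free, the difficulty is that waves in the chamber remember all earlier exits. We control them by timing the entries and exits to recurrences of the harmonic chain \cite{Hemmer58}. Two successive exits are then described, up to an arbitrarily small error, by one cubic equation that is the same for every number of particles. No simulation is used.

%\section{The System}
The particles have mass $m$ and are joined by springs of stiffness $k$. Particle $i$ crosses the inlet $x=0$ with velocity $v$ at $t^i_{in}=iS/v$, and $t^i_{out}$ is the first time at which it reaches the outlet $x=L$. The equations of motion are \cite{Gerig07}
\begin{subequations}\label{eq.model}
\begin{align}
x_i&=vt-iS, && t<t^i_{in},\\
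m\ddot x_i&=k(x_{i-1}-2x_i+x_{i+1}), && t^i_{in}\le t<t^i_{out},\\
\dot x_i&=v+A\cos\omega(t-t^i_{out}), && t\ge t^i_{out}.\label{eq.out}
\end{align}
\end{subequations}
A particle is in the chamber, or free, between these two times, and its resident time is $t^i_{res}=t^i_{out}-t^i_{in}$. We allow $A$ to have either sign. If the chamber empties between particles, as in Ref.~\cite{Gerig07}, the sign is immaterial, because reversing it is equivalent to adding $\pi v/\omega$ to $S$.

We use units with $v=k/m=1$ and measure displacements from the uniform motion $t-iS$. Suppose that $N$ particles remain in the chamber just after an exit. The state is then
\begin{equation}
\xi=(w;\,y_1,\dots,y_N;\,p_1,\dots,p_N)\in\mathbb R^{2N+1}.
\end{equation}
Here $y_j$ and $p_j=\dot y_j$ belong to the free particles, counted from the outlet, and $w$ is the displacement of the particle that has just left. The resident time of that particle is $L-w$, and a time $t$ later its displacement is $w+(A/\omega)\sin\omega t$.

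%\section{Results}
Our result is the following.

\emph{Theorem.} For every integer $N\ge0$ there are a number $\lambda_N>0$ and a nonempty open set of parameters $(S,L,A,\omega)$, for each of which a nonempty open set $U\subset\mathbb R^{2N+1}$ of initial states has these properties.

(i) From every state in $U$, the number of free particles alternates between $N$ and $N+1$ forever, all displacements and velocities stay bounded, and no two particles meet.

(ii) There is a $d_0>0$ such that every state in $U$ has arbitrarily close states whose resident times differ from its own by more than $d_0$ at some later exit. In particular, no periodic orbit through $U$ is stable.

(iii) For almost every $\xi\in U$, the resident times are not asymptotically periodic, each is differentiable at $\xi$, and
\begin{equation}
\lambda=\limsup_{i\to\infty}\frac1i\ln\left|\nabla_\xi t^i_{res}\right|\ge\lambda_N .
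\end{equation}
For $N=0$ the parameters can be taken with $A>0$. For $N\ge1$ they can be taken with $A<0$, and $\lambda_N=\frac12\ln1.3>0.13$.

We first give a criterion for chaos in maps defined by a first crossing. We then apply it to $N=0$ and to $N\ge1$.

Let $I$ be a compact interval and $J$ a finite union of disjoint compact intervals in its interior. Let $G(z',z)$ be $C^1$ on $I\times J$, negative at the left end of $I$ and positive at the right end. Call $(z',z)$ a \emph{transition} if $G(z',z)=0$ and $G(s,z)\le0$ for all $s<z'$ in $I$. Call $G$ \emph{expanding} if there are a continuous weight $\rho>0$ on $J$ and a number $\Lambda>1$ such that every transition satisfies
\begin{equation}\label{eq.expand}
z'\in\operatorname{int}J,\qquad \rho(z')\,|G_z|>\Lambda\,\rho(z)\,|G_{z'}| .
\end{equation}

The remaining degrees of freedom will form a vector $\eta$ in the closed unit ball $\mathcal B$ of a finite-dimensional normed space. Fix a linear map $\mathcal N$ of that space with $\|\mathcal N\|\le\frac12$. An \emph{$\varepsilon$-copy} of $G$ is a map $(z,\eta)\mapsto(z',\eta')$ in which $z'$ is the smallest zero in $I$ of a function $F(\cdot,z,\eta)$ and $\eta'=H(z',z,\eta)$, where
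\begin{equation}
\|F-G\|_{C^1}<\varepsilon,\qquad \|H-\mathcal N\eta\|_{C^1}<\varepsilon\qquad\text{on }I\times J\times\mathcal B .
\end{equation}
Such a map may have jumps and infinite slopes.

\emph{Lemma.} If $G$ is expanding and $\varepsilon$ is small, every $\varepsilon$-copy sends $J\times\mathcal B$ into its interior. There is also a $d>0$ such that, for each fixed $\eta_0\in\operatorname{int}\mathcal B$:

(a) orbits starting from different values of $z_0$ differ in $z_i$ by more than $d$ for some $i$;

(b) the sequence $z_i$ is asymptotically periodic for at most countably many $z_0$;

(c) for almost every $z_0$, each iterate is $C^1$ near $(z_0,\eta_0)$ and $|\partial z_i/\partial z_0|\ge\Lambda^i\min\rho/\max\rho$.

\emph{Proof.} The transitions form a compact set, so Eq.~(\ref{eq.expand}) holds with a uniform margin on a neighborhood of it. Any limit of steps $(z',z)$ of $\varepsilon$-copies with $\varepsilon\to0$ is a transition. For small $\varepsilon$ all steps therefore lie as close to this set as we wish. This gives $z'\in\operatorname{int}J$, while $|\eta'|\le\frac12+\varepsilon$.

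Take two states whose difference lies in the cone $|\Delta\eta|\le\rho(z)|\Delta z|$. Suppose that $|\Delta z|,|\Delta z'|\le d$, with $d$ smaller than the gaps in $J$. The mean value theorem applied to $F$ gives
\[
(|G_{z'}|+\varepsilon)\,|\Delta z'|\ge(|G_z|-\varepsilon-\varepsilon\max\rho)\,|\Delta z|,
\]
with the derivatives taken at an intermediate point. Also $|\Delta\eta'|\le(\frac12+\varepsilon)|\Delta\eta|+\varepsilon(|\Delta z|+|\Delta z'|)$. For small $d$ and $\varepsilon$ it follows that
\begin{equation}\label{eq.cone}
\rho(z')|\Delta z'|\ge\Lambda\rho(z)|\Delta z|,\qquad |\Delta\eta'|\le\rho(z')|\Delta z'| .
\end{equation}
The difference thus stays in the cone and grows geometrically until $|\Delta z|>d$. This proves (a).

An asymptotically periodic sequence stays within $d/2$ of some eventually periodic sequence of rationals. There are countably many of the latter, and by (a) each serves at most one $z_0$. This proves (b).

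Where the smallest zero is simple, the map is locally $C^1$ and Eq.~(\ref{eq.cone}) holds for tangent vectors. For (c) it remains to show that almost no orbit meets a multiple zero. On the open set of $z_0\in\operatorname{int}J$ whose first $i$ zeros are simple, put $\Psi(z',z_0)=F(z',z_i,\eta_i)$. The cone condition and Eq.~(\ref{eq.expand}) give $\partial\Psi/\partial z_0\ne0$ at every smallest zero. These zeros are therefore covered by countably many $C^1$ graphs $z_0=\psi(z')$ on which $\Psi=0$. At a multiple zero $z_0$ is a critical value of $\psi$, and critical values have measure zero by Sard's theorem. $\square$

For each $N$ we shall find one parameter point at which the return map of the flow, or its second iterate, is such a copy. The coordinates $(z,\eta)$ will be affine in $\xi$, with $z$ an affine function of the resident time. Taking $U=\operatorname{int}(J\times\mathcal B)$, the lemma and Fubini's theorem then give (ii) and (iii). The functions $F$ and $H$ depend smoothly on the parameters, and the particle stays strictly behind the outlet before the time interval represented by $I$. The conclusions therefore persist on an open set of parameters.

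We begin with $N=0$, the setting of Ref.~\cite{Gerig07}, where $\eta$ is absent. Put
\begin{equation}
A=b\omega^2,\qquad b=\tfrac{13}{18},\qquad L=s_0+\ell/\omega,\qquad s_0=\sqrt2\,\pi,
\end{equation}
and write the previous resident time as $s_0+E/\omega$. A time $s$ after entry the free particle obeys $\ddot y+2y=w+b\omega\sin(\omega s+\varphi)$, where $w=(\ell-E)/\omega$ and $\varphi=\omega(S-s_0)-E$. Since $y(0)=\dot y(0)=0$,
\begin{equation}
y=\frac w2(1-\cos\sqrt2s)+\frac{b\omega}{\omega^2-2}\Big[\frac{\omega}{\sqrt2}\cos\varphi\sin\sqrt2s+\sin\varphi\cos\sqrt2s-\sin(\omega s+\varphi)\Big].
\end{equation}
For bounded $E$ and large $\omega$, the position $s+y$ is within $O(1/\omega)$ of a function that has slope at least $1-b$ and equals $s_0$ at $s=s_0$. The exit therefore occurs at $s=s_0+E'/\omega$ with $E'$ bounded. For such times
\begin{equation}\label{eq.exit0}
\omega(s+y-L)=E'-\ell+b\left[E'\cos\varphi+\sin\varphi-\sin(E'+\varphi+\omega s_0)\right]+O(1/\omega),
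\end{equation}
and the error bound also holds for first derivatives in $E$ and $E'$.

Let $\delta,\gamma>0$ be small, and define $\varphi_*$ by $\cos\varphi_*=-\frac5{13}$, $\sin\varphi_*=-\frac{12}{13}$. Choose $\ell=\frac5{12}+\frac\gamma{18}$ and, modulo $2\pi$,
\[
\omega s_0\equiv-\varphi_*-\tfrac32,\qquad \omega(S-s_0)\equiv\varphi_*+\tfrac32-\delta .
\]
These conditions allow $\omega$, and then $S$, to be arbitrarily large. Set $E=\frac32-\delta+z$ and $E'=\frac32-\delta+z'$. As $\omega\to\infty$, Eq.~(\ref{eq.exit0}) multiplied by $18$ tends to $G(z',z)=g(z'-\delta,z)-\gamma$, where
\begin{equation}
g(u,z)=u(18-5\cos z-12\sin z)+\tfrac{39}2(1-\cos z)-13\sin z-13\sin(u-z).
\end{equation}
We show that $G$ is expanding with $I=[-1,1]$ and $J=[-3\sqrt\delta,\frac32\delta]$.

The function $g(u,0)=13(u-\sin u)$ vanishes only at $u=0$. With $r=\sqrt{u^2+z^2}$, the expansion at the origin is
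\begin{equation}\label{eq.saddle}
g=12z(az-u)+O(r^3),\qquad a=\tfrac{13}{16}.
\end{equation}
This is a nondegenerate saddle, so for small $z$ the zeros of $g$ form two smooth curves, $u=az+O(z^2)$ and $z=\frac{13}{72}u^2+O(u^3)$. The smallest zero is
\begin{equation}
f(z)=\begin{cases}az+O(z^2),&z\le0,\\ -\beta\sqrt z+O(z),&z>0,\end{cases}\qquad\beta^2=\tfrac{72}{13},
\end{equation}
and these expansions may be differentiated. The function $g$ changes sign at this zero, which is simple for $z\ne0$. For $\gamma=0$ the transitions are therefore exactly $z'=\delta+f(z)$, a square-root map of Nordmark's type. It sends $J$ into its interior for small $\delta$, because $a<1$ and $\frac32\beta^2<9$.

Take the weight $\rho(z)=e^{Cz}/(5\delta-z)$. The weighted slope of this map is
\[
\Gamma(z)=|f'(z)|\frac{\rho(z')}{\rho(z)}=|f'(z)|\,e^{C(\delta+f(z)-z)}\,\frac{5\delta-z}{4\delta-f(z)},
\]
where $f'(0)$ means $a$. For $z\le0$ there is a constant $C_1$, depending only on $f$, such that
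\[
\Gamma(z)\ge(1-C_1|z|)\,e^{C|z|/8}\,\frac{5a\delta+a|z|}{4\delta+a|z|}.
\]
This exceeds $1$ if $C=16C_1$ and $\delta$ is small, since $5a>4$. For $0<z\le\frac32\delta$ we have, uniformly as $\delta\to0$,
\[
\Gamma(z)=(1+o(1))\,\frac{5\delta-z}{2z+8\delta\sqrt z/\beta}\ge\frac76-o(1).
\]
We fix a small $\delta$ and a number $\Lambda$ with $1<\Lambda<\inf_J\Gamma$.

As $\gamma\to0^+$, transitions accumulate only on the graph $z'=\delta+f(z)$. By continuity, a sequence of transitions violating Eq.~(\ref{eq.expand}) would have to tend to $u=z=0$. Along it $r\ne0$, since $g=\gamma>0$, and we may assume that $(u,z)/r\to(\bar u,\bar z)$. Equation~(\ref{eq.saddle}) gives
\[
g_u/r\to-12\bar z,\qquad g_z/r\to12(2a\bar z-\bar u).
\]
At a transition $g_u\ge0$, so $\bar z\le0$. If $\bar z=0$, then $g_u/g_z\to0$. If $\bar z<0$, then $g>0$ forces $\bar u\ge a\bar z$, so that $\lim|g_z/g_u|\ge a$. In both cases the limiting weighted slope is at least $\Gamma(0)>\Lambda$, a contradiction. Hence $G$ is expanding for small $\gamma>0$. We fix such a $\gamma$, take $\omega$ large enough for the lemma, and take $S$ much larger than $L$ and $A/\omega$, which gives (i). This proves the theorem for $N=0$.

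For $N\ge1$ we shall use the function $G(z',z)=P(z')-Q(z)$, where
\begin{equation}\label{eq.cubic}
P(z)=z^2(z-3),\qquad Q(z)=z(z+1)(z-3)-0.15,
\end{equation}
with $I=[-1,4]$ and $J=[-0.22,\,10^{-4}]\cup[3-10^{-4},\,3.045]$. We check first that it is expanding.

The polynomial $Q$ is monotone on each part of $J$, and its values at the four endpoints show that $Q(J)\subset[-0.152,0.405]$. On the other hand $P(-0.22)<-0.155$ and $P(3.045)>0.417$. No transition has $0<z'<3$, since $P(z')<P(0)$ there, and $P$ increases outside that interval. Every transition therefore has $z'\in(-0.22,0]\cup[3,3.045)\subset\operatorname{int}J$. On these two intervals
\[
|Q'(z)|-1.3|P'(z)|=\begin{cases}-6.9z^2+11.8z+3>0.07,&-0.22\le z\le0,\\ -0.9z^2+3.8z-3>0.22,&3\le z\le3.045,\end{cases}
\]
the minima being at $-0.22$ and $3.045$. Thus Eq.~(\ref{eq.expand}) holds with $\rho=|Q'|$ and $\Lambda=1.3$. It remains to make two successive exits of the flow an $\varepsilon$-copy of this $G$.

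Let $\Phi_n(t)=e^{t\mathcal L_n}$ be the linear evolution on $\mathbb R^{2n+1}$ of $n$ free particles between fixed ends $y_0=w$ and $y_{n+1}=0$. An entry is described by the map $\iota$ that appends $y_{N+1}=p_{N+1}=0$. An exit is described by the relabeling
\[
\Pi(w;y_1,\dots,y_{N+1};p_1,\dots,p_{N+1})=(y_1;\,y_2,\dots,y_{N+1};\,p_2,\dots,p_{N+1}).
\]
For a small time $\tau>0$ define
\begin{equation}\label{eq.par}
h=\sqrt{63/13}\;\tau,\qquad b=\tfrac12+\tfrac18(h^2-\tau^2),\qquad M=\Pi\,\Phi_{N+1}(\tau)\,\iota .
\end{equation}
At $\tau=0$ the matrix $M$ is a nilpotent shift, so $(1-M)^{-1}$ is bounded for small $\tau$. Let $\kappa$ be the unit vector along $p_1$, and define a reference state $\xi^*$ by
\begin{equation}\label{eq.ref}
\xi^*=M\zeta,\qquad\zeta=\xi^*-b\kappa .
\end{equation}

Up to $O(\tau^3)$, the only nonzero entries of $\xi^*$ are $w^*=-b\tau$ and $p_1^*=-b\tau^2/2$. To see this, insert these values into $\zeta$ and evolve $\iota\zeta$ for $0\le t\le\tau$. Then $y_1=-bt+O(\tau^3)$ and all other $y_j$ are $O(\tau^3)$. To the same accuracy, particle 1 has acceleration $-b\tau+2bt$, whose integral vanishes, and particle 2 has acceleration $-bt$. So Eq.~(\ref{eq.ref}) holds up to $O(\tau^3)$, and the bound on $(1-M)^{-1}$ gives the claim. The same calculation gives the rate of change at the end of this motion,
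\begin{equation}\label{eq.c}
c=\Pi\,\mathcal L_{N+1}\Phi_{N+1}(\tau)\,\iota\zeta=-b\left(1+\tfrac12\tau^2;\ \tfrac12\tau^2,0,\dots,0;\ \tau,0,\dots,0\right)+O(\tau^3).
\end{equation}

We now choose the parameters of the flow. Each $\Phi_n$ is quasiperiodic. By Dirichlet's approximation theorem, for any large $\omega_0$ there are times $R_1,R_2\ge\omega_0^2$ at which $\Phi_N(R_1)$ and $\Phi_{N+1}(R_2)$ are within $\omega_0^{-2}$ of the identity. Put
\begin{equation}
S=R_1+R_2+\tau,\qquad L=NS+R_2+\tau+w^*,\qquad A=-b\omega^2,
\end{equation}
and pick $\omega\in[\omega_0,\omega_0+1]$ with $\omega S\equiv\phi\pmod{2\pi}$. The phase $\phi$ is specified below and does not depend on $\omega_0$. We first let $\omega_0\to\infty$ with $N$ and $\tau$ fixed.

Start the clock at an exit, with the state $\xi^*+\Xi/\omega$. Here $\Xi$ ranges over a bounded set, and its first entry is denoted by $W$. The next entry occurs at $t=R_1+W/\omega$. While $n$ particles are free, the drive $-b\omega\sin\omega t$ has the particular solution
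\begin{equation}\label{eq.ripple}
y=\frac b\omega\,q_n\sin\omega t,\qquad q_n=(1-K_n/\omega^2)^{-1}e_1=e_1+O(\omega^{-2}),
\end{equation}
where $K_n$ is the tridiagonal matrix with rows $(-1,2,-1)$ and $e_1$ is the first unit vector. The rest of the motion, which we call the slow part, evolves by $\Phi_n$. It starts from $\zeta+\Xi/\omega+O(\omega^{-2})$. At the entry it is mapped by $\iota$, apart from a correction $O(\omega^{-2})$ due to the change in $q_n$.

Both $\Phi_n$ and $\iota$ preserve $\sum_{j=1}^n p_j^2+\sum_{j=1}^{n+1}(y_j-y_{j-1})^2$. For the slow part this sum equals $\frac14+O(\tau^2)+O(1/\omega)$, so its displacements are bounded and its velocities satisfy $|p_j|<0.6$. Particles that have left have displacements $O(\omega)$, whereas $S\ge2\omega_0^2$, so no two particles meet.

The leading free particle is at $x-L=t-S-w+y_1(t)$. The slow part of this expression increases at a rate above $0.4$ and is $O(1/\omega)$ at $t=S$, and Eq.~(\ref{eq.ripple}) adds only $O(1/\omega)$. The next exit therefore comes after the entry, at a time $t=S+D/\omega$ with $D$ bounded.

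For any bounded $D$, the slow part at that time is
\[
\Phi_{N+1}\!\Big(R_2+\tau+\frac{D-W}\omega\Big)\,\iota\,\Phi_N\!\Big(R_1+\frac W\omega\Big)\Big(\zeta+\frac\Xi\omega\Big)+O(\omega^{-2}).
\]
Add the motion (\ref{eq.ripple}), apply $\Pi$, and write the result as $\xi^*+\Xi'/\omega$. The fast velocity of the leading particle is discarded by $\Pi$, and we obtain
\begin{equation}\label{eq.limit}
\Xi'=M\Xi+Dc-W\tilde c+b\sin(\phi+D)\,e_w+O(1/\omega),
\end{equation}
where $e_w$ is the unit vector along $w$. The error bound also holds for first derivatives in $(\Xi,D)$. The vector $\tilde c=\Pi\Phi_{N+1}(\tau)(\mathcal L_{N+1}\iota-\iota\mathcal L_N)\zeta$ is $O(\tau^3)$, because the only nonzero entry of $(\mathcal L_{N+1}\iota-\iota\mathcal L_N)\zeta$ is $y_N^*$. The actual exit is given by the smallest zero $D$ of
\begin{equation}\label{eq.exit}
X=\omega(x-L)=D+W'-W .
\end{equation}

We drop the $O(1/\omega)$ term for now and write $\Xi=(W;\tau^2Y;\tau V)$. Expanding $M$ in $\tau$ and using Eq.~(\ref{eq.c}) gives
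\begin{subequations}\label{eq.rec}
\begin{align}
W'&=b\sin(\phi+D)-bD+\tau^2\left(Y_1+V_1+\tfrac12W-\tfrac14D\right)+O(\tau^3),\label{eq.recW}\\
Y_j'&=Y_{j+1}+V_{j+1}-\tfrac14D\,\delta_{j1}+O(\tau),\\
V_j'&=V_{j+1}-\tfrac12D\,\delta_{j1}+O(\tau),
\end{align}
\end{subequations}
with $Y_{N+1}=V_{N+1}=0$. Each remainder here is a linear form in $(W,Y,V,D)$ whose coefficients have the stated order. The map $\mathcal N_0:(Y_j,V_j)\mapsto(Y_{j+1}+V_{j+1},V_{j+1})$ is nilpotent. We take $\mathcal N=\mathcal N_0^2$ and choose a norm on $\mathbb R^{2N}$ in which $\|\mathcal N\|\le\frac12$.

Next we shift the variables so that exits occur alternately near the drive phases $0$ and $\pi$. If the sine in Eq.~(\ref{eq.recW}) is replaced by a prescribed input, Eqs.~(\ref{eq.rec}) with $X=0$ become linear. Since $\pm1-\mathcal N_0$ is invertible, this linear system has two special solutions. One is constant, with $W=1$, $D=0$ and a nonzero input. The other changes sign at every step. When it has $W=1$, it has $D=2$, $Y_1=\frac12+O(\tau)$ and $V_1=1+O(\tau)$, and its input $\chi$ satisfies
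\begin{equation}\label{eq.chi}
b\chi=2b-1-\tfrac32\tau^2+O(\tau^3)=-\tfrac7{13}\tau^2+O(\tau^3).
\end{equation}

For a number $\theta$, put
\[
\sigma_1=\sin\theta,\qquad\sigma_2=\sin h-\frac{h^3}{40},\qquad B=\frac{\sigma_1-\sigma_2}{2\chi},\qquad\phi=\theta-2B .
\]
By Eq.~(\ref{eq.chi}), the derivative of $\phi-2B$ with respect to $\theta$ has magnitude of order $h^{-2}$ for small $\theta$. We can therefore choose $\theta=\frac23h+O(h^2)$ so that $\phi-2B\equiv\pi-h\pmod{2\pi}$. This fixes $\phi$. From all variables, including $D$, we subtract $B$ times the alternating solution, together with the constant solution whose input is $(\sigma_1+\sigma_2)/2$. Equations~(\ref{eq.exit}) and (\ref{eq.rec}) keep their form, except that $\sin(\phi+D)$ becomes
\begin{equation}
\sin(\theta+D)-\sin\theta\qquad\text{and}\qquad\sin(h-D)-\sin h+\frac{h^3}{40}
\end{equation}
at the first and second exit of each pair, respectively.

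In the shifted variables, define the coordinates $(z,\eta)\in J\times\mathcal B$ before the first exit by
\begin{equation}\label{eq.coord}
W=-hz,\qquad (Y,V)=-hz\left(\tfrac14e_1,\tfrac12e_1\right)+h^{3/2}\eta .
\end{equation}
The remainders below come from linear forms and from Taylor series of the sine, so the expansions also hold for first derivatives in $z$, $\eta$ and $z'$.

At the first exit, $X=\frac12(D+\sin D)+O(h)(1+|D|)$ for all real $D$. Every zero is therefore $O(h)$. Since $\partial X/\partial D$ is close to $1$ there, the zero is unique and simple. Equation~(\ref{eq.recW}) shows that the new value $W_1$ of $W$ is $O(h^3)$, so $D=-hz+O(h^3)$. Hence
\begin{align}
W_1&=-\tfrac1{12}\left[(\theta-hz)^3-\theta^3\right]-\tau^2hz+O(h^{7/2})\nonumber\\
&=\tfrac1{12}h^3\left(z^3-2z^2+\tfrac43z\right)-\tau^2hz+O(h^{7/2}),\label{eq.W1}
\end{align}
and the new value of $(Y,V)$ is $hz(\frac14e_1,\frac12e_1)+h^{3/2}\mathcal N_0\eta+O(h^2)$.

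At the second exit, for all real $D$,
\[
X=b\left[(D-h)-\sin(D-h)\right]+O(h^2)|D|+O(h^3).
\]
This is negative for $D\le-C_2h$, with $C_2$ independent of $h$. For $D=O(h)$ we expand further:
\[
X=\left(1-2b-\tfrac14\tau^2\right)D+\tfrac1{12}\left(D^3-3hD^2+3h^2D\right)+\tfrac1{80}h^3-W_1+\tfrac34\tau^2hz+O(h^{7/2}).
\]
By Eq.~(\ref{eq.par}) the first coefficient is $-h^2/4$, so the terms linear in $D$ cancel. Set $D=W_1+hz'$, so that the next value of $W$ is exactly $-hz'$ when $X=0$. Using Eq.~(\ref{eq.W1}) and $21\tau^2/h^2=13/3$, we find
\begin{equation}\label{eq.final}
\frac{12X}{h^3}=z'^3-3z'^2-\left(z^3-2z^2-3z-0.15\right)+O(h^{1/2})=P(z')-Q(z)+O(h^{1/2}).
\end{equation}
This holds on every bounded range of $z'$. Together with the preceding bound, it shows that there is no zero with $z'\le-1$. The remaining variables become $-hz'(\frac14e_1,\frac12e_1)+h^{3/2}\mathcal N_0^2\eta+O(h^2)$, which by Eq.~(\ref{eq.coord}) means
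\begin{equation}
\eta'=\mathcal N\eta+O(h^{1/2}).
\end{equation}

We now fix $\tau$ so small that this two-exit map is an $\varepsilon/2$-copy of $G$, with $\varepsilon$ given by the lemma. The shifts and scalings are then fixed, so the unshifted $\Xi$ and $D$ range over bounded sets, as we assumed. When the $O(1/\omega)$ term in Eq.~(\ref{eq.limit}) is restored, the simple zero at the first exit persists, no earlier zeros appear, and $F=12X/h^3$ and $H$ change by $O(1/\omega)$ in $C^1$. For large $\omega_0$ the two-exit map of the true flow is therefore an $\varepsilon$-copy. It preserves $J\times\mathcal B$, so the estimates on occupancy and displacements hold for all time, which is (i). The lemma gives (ii) and (iii), with a stretching factor of at least $1.3$ for every two particles. This completes the proof of the theorem.

%\section{Discussion}
The mechanism differs from the period doubling of Ref.~\cite{Gerig07}. A smooth hump folds trajectories at a point of zero slope, and an orbit that returns close to that point can be stable. Here the folding takes place at a grazing exit. In Eq.~(\ref{eq.final}), a particle that just fails to reach the outlet at $z'=0$ falls back and arrives at $z'=3$. One turning point of $Q$ lies in this skipped interval and the other lies outside the trapping region, so zero slope is never encountered. In contrast to impact oscillators \cite{Nordmark91,Pring11}, no particle takes part in more than one exit, and the sensitivity is handed from each particle to the next.

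The theorem has limits. Its parameter sets are thin and involve large $\omega$, $|A|/v$ and $S$, so it makes no claim about the particular values simulated in Ref.~\cite{Gerig07}. At these amplitudes a particle that has left can swing back across $x=L$, although it remains governed by Eq.~(\ref{eq.out}) and never reaches a neighbor. We have exhibited one expanding direction, and other attractors may exist outside the trapping region. Whether robust chaos also occurs with $A>0$ when the chamber never empties remains open.

%\section{Conclusions}
In summary, a harmonic chain passing through an inlet and a driven outlet is provably chaotic, at suitable parameters, for any prescribed number of free particles. The chaos occupies open sets of parameters, and it occurs for almost every state in an open trapping region. For $N\ge1$ it is governed by a single cubic relation, which bounds the Lyapunov exponent from below independently of $N$. Switching at the boundaries is thus enough to make a many-particle flow with linear forces chaotic.

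\end{document}
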